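\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mapf}{\operatorname{Map}_{\mathrm{fin}}}
\newcommand{\T}{\mathcal T}
\newcommand{\AT}{\mathcal{AT}}
\newcommand{\D}{\mathbb D}
\newcommand{\hyp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Im}{\operatorname{Im}}

\title[Finitely presented modular groups]{Countable and finitely presented Teichm\"uller modular groups}
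\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Riemann surface of infinite type and of the first kind whose full Teichm\"uller modular group is the braided Ptolemy--Thompson group. In particular, the biholomorphic automorphism group of an infinite-dimensional Teichm\"uller space can be finitely presented, and even of type $F_\infty$. We also prove that every orientable surface of infinite type has a complex structure of the first kind with countable modular group. This answers a question of Epstein for every topological type.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Teichm\"uller modular group} $\Mod(X)$ of a hyperbolic Riemann surface $X$ is formed by the isotopy classes of its quasiconformal self-maps. For surfaces of finite type it is finitely presented. For surfaces of infinite type it is usually uncountable. For instance, given infinitely many disjoint simple closed geodesics of bounded length, one may twist about any subset of them.

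In this paper we show that $\Mod(X)$ can be countable for every topological type, and that in infinite type it can even be finitely presented. All of our surfaces are of the \emph{first kind}, meaning that the limit set of the uniformizing Fuchsian group is the whole circle. By a theorem of Markovic, $\Mod(X)$ is then the group of all biholomorphic automorphisms of the Teichm\"uller space $\T(X)$. Precise definitions are collected in Section~\ref{sec:background}.

\medskip
\noindent{\bf Finitely presented modular groups.}
The \emph{braided Ptolemy--Thompson group} $T^\sharp$ of Funar--Kapoudjian \cite{FK08} is an extension of Thompson's group $T$ by the infinite braid group $B_\infty$. Our main result realizes it as a full modular group.

\begin{mainthm}\label{thm:main}
There is a closed discrete subset $P$ of the unit disk $\D$ such that $X=\D\setminus P$ is of the first kind and $\Mod(X)\cong T^\sharp$.
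\end{mainthm}

The group $T^\sharp$ is finitely presented \cite{FK08}, and Genevois--Lonjou--Urech \cite{GLU22} proved that it has type $F_\infty$. This gives the following.

\begin{maincor}\label{cor:aut}
There is an infinite-dimensional Teichm\"uller space whose group of biholomorphic automorphisms has type $F_\infty$. In particular, this group is finitely presented.
\end{maincor}

To our knowledge, no Riemann surface of infinite type was previously known to have a finitely generated modular group. The closest results concern subgroups. Thompson's groups were related to subgroups of modular groups of Cantor set complements by de Faria--Gardiner--Harvey \cite{dFGH04} and by Shiga \cite{Shi26}. Aramayona--Domat--Leininger \cite{ADL26} proved that the asymptotically conformal subgroup $\Mod_0(X)$ can be finitely presented. We use their technique of obtaining finiteness properties by comparison with an asymptotically rigid mapping class group. The surfaces in their theorem have bounded pants decompositions, so the full modular groups are uncountable.

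\medskip
\noindent{\bf Countable modular groups.}
Epstein \cite{Eps00} asked whether a surface of infinite type can have countable modular group. The first example, homeomorphic to the complement of a Cantor set in the sphere, is due to Matsuzaki \cite{Mat05}. Kinjo \cite{Kin24} found examples among complements of generalized Cantor sets, and Ni\~no Hern\'andez \cite{Nin23} produced one on every infinite-type surface of finite genus. We remove the restriction on the genus and compute the group exactly. Write $\Mapf(S)$ for the countable group of finitely supported mapping classes of $S$.

\begin{mainthm}\label{thm:countable}
Every connected orientable surface $S$ of infinite type without boundary has a Riemann surface structure $X$ of the first kind with $\Mod(X)=\Mapf(S)$.
\end{mainthm}

This group is as small as possible. Indeed, Basmajian--Chandran \cite{BC24} showed that $\Mapf(S)$ is the intersection of the modular groups of all structures of the first kind on $S$. Theorem~\ref{thm:countable} says that a single structure attains the intersection.

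\medskip
\noindent{\bf Asymptotic modular groups.}
The group $\Mod(X)$ also acts on the asymptotic Teichm\"uller space $\AT(X)$. The induced group of transformations is called the \emph{asymptotic modular group}. For the surface of Theorem~\ref{thm:main} it is an infinite, finitely presented simple group.

\begin{maincor}\label{cor:asymptotic}
For the surface $X$ constructed in Theorem~\ref{thm:main}, we have $\Mod_0(X)=B_\infty$, and the asymptotic modular group is isomorphic to Thompson's group $T$.
\end{maincor}

\noindent{\bf Further questions.}
Theorem~\ref{thm:countable} applies to every topological type, whereas Theorem~\ref{thm:main} concerns only the flute surface.

\begin{question}
Which surfaces of infinite type have a structure of the first kind with finitely generated modular group? Does the one-ended surface of infinite genus have one?
\end{question}

\begin{question}
Given $n\ge3$, is there a Riemann surface of the first kind whose modular group has type $F_{n-1}$ but not type $F_n$?
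\end{question}

\subsection{Outline}
Section~\ref{sec:background} fixes notation and states the results we quote. Theorem~\ref{thm:countable} is proved in Section~\ref{sec:cuffs}, and the remaining sections do not depend on it.

In Section~\ref{sec:sparse} we consider disks whose punctures are farther and farther apart. On such a surface, a quasiconformal map is determined by its boundary values up to a finite braid. We give one example on which $T^\sharp$ acts quasiconformally.

In Section~\ref{sec:stretch} we deform this example. At stage $n$ we stretch the surface by a factor $2^n$ near a rational boundary point $\omega_n$, and by $2^{n-\delta}$ near the points at distance $\delta$ from $\omega_n$ in the Schreier graph of $T$. A generator of $T$ changes these factors by a bounded ratio, so $T^\sharp$ still acts.

Section~\ref{sec:rigidity} shows that nothing else does. Every quasiconformal map must also change the stretch factors by a bounded ratio, and hence moves each $\omega_n$ a bounded distance in the Schreier graph. This forces its boundary values to lie piecewise in $T$, and the same stretching rules out non-dyadic breakpoints.

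\section{Background}\label{sec:background}

Surfaces are connected and oriented, and homeomorphisms preserve orientation. Subsurfaces are closed subsets with compact boundary. A general reference for quasiconformal maps and Teichm\"uller spaces is \cite{GL00}.

\subsection{Modular groups}
Let $\Map(S)$ be the mapping class group of $S$. A class is \emph{finitely supported} if some representative is the identity outside a subsurface of finite type. These classes form a countable subgroup $\Mapf(S)$. If $X$ is a structure of the first kind on $S$, then its isolated planar ends are cusps. A finitely supported class therefore has a quasiconformal representative that is conformal outside a compact set, and
\[\Mapf(S)\le\Mod(X)\le\Map(S).\]

\begin{theorem}[\cite{Eps00,Mar03}]\label{thm:markovic}
If $X$ is of infinite type and of the first kind, then $\Mod(X)$ acts faithfully on $\T(X)$, and every biholomorphic automorphism of $\T(X)$ is induced by an element of $\Mod(X)$.
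\end{theorem}

The next theorem is a convenient source of structures of the first kind.

\begin{theorem}[{\cite[Theorem 1]{BS19}}]\label{thm:twists}
Fix a pants decomposition of a surface without boundary, with a cusp at each isolated planar end, and prescribe the lengths of the cuffs. Then the twists can be chosen so that the union of the hyperbolic pairs of pants is complete, and hence of the first kind.
\end{theorem}

\subsection{Quasiconformal maps}
We use the following standard facts about a $K$-quasiconformal homeomorphism $f$.
\begin{enumerate}
\item[(Q1)] A map $f$ between hyperbolic surfaces changes the length of each closed geodesic by a factor in $[1/K,K]$; see \cite{Wol79}.
\item[(Q2)] A self-map $f$ of $\D$ satisfies $d(fz,fz')\le Kd(z,z')+C$ in the hyperbolic metric, with $C=C(K)$; see \cite{EMM04}. It extends to a homeomorphism of $\overline\D$ that is quasisymmetric on the circle. If the extension fixes the circle pointwise, then $d(z,fz)$ is bounded.
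\item[(Q3)] There is an increasing function $\eta=\eta_K$ with the following property. If $f$ is a self-map of the upper half-plane $\hyp$ fixing $0$ and $\infty$, then $|f(u)|\le\eta(|u/v|)\,|f(v)|$ for all nonzero $u,v\in\R$.
\end{enumerate}

Let $o$ be the center of $\D$. We identify $\D\setminus\{o\}$ with $\hyp/\Z$ by $z\mapsto e^{2\pi iz}$, so that the boundary circle is $S^1=\R/\Z$. The flat distance on this cylinder is written $|z-z'|$. We write $\log$ for the logarithm to base $2$, and divide the hyperbolic metric $d$ of $\D$ by $\ln2$. For points $z,z'$ with imaginary parts $y,y'\in(0,1]$, we then have
\begin{equation}\label{eq:dist}
\begin{aligned}
d(o,z)&=-\log y+O(1),\\
d(z,z')&=\log\frac{(|z-z'|+y+y')^2}{yy'}+O(1).
\end{aligned}
\end{equation}
Even when we remove points from $\D$, the symbol $d$ refers to the metric of $\D$.

\subsection{Asymptotic Teichm\"uller space}\label{ssec:AT}
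A quasiconformal map is \emph{asymptotically conformal} if its dilatation is arbitrarily close to $1$ off large compact sets. The classes of such self-maps form a subgroup $\Mod_0(X)\le\Mod(X)$. The space $\AT(X)$ is obtained from $\T(X)$ by identifying marked surfaces that differ by an asymptotically conformal map \cite{EGL00}. The stabilizer of its basepoint in $\Mod(X)$ is $\Mod_0(X)$.

Suppose $X$ is of the first kind. A finitely supported class is asymptotically conformal on every quasiconformal deformation of $X$, so $\Mapf(X)$ acts trivially on $\AT(X)$.

\subsection{The braided Ptolemy--Thompson group}\label{ssec:thompson}
Thompson's group $T$ consists of the piecewise affine homeomorphisms of $\R/\Z$ that have finitely many breakpoints, all dyadic, and whose pieces have the form $x\mapsto2^ax+b$ with $a\in\Z$ and $b$ dyadic. It is finitely presented and simple. A \emph{standard interval} is one of the form $[i2^{-m},(i+1)2^{-m}]$ with $m\ge1$. Every element of $T$ maps the intervals of some partition of $S^1$ into standard intervals affinely onto standard intervals. See \cite{CFP96}.

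Thicken the planar trivalent tree to a surface with boundary, and place a puncture at each vertex. Cutting across each edge divides this surface into once-punctured polygons. The group $T^\sharp$ consists of the isotopy classes of homeomorphisms that send all but finitely many polygons to polygons. The boundary components are indexed by the dyadic points of $S^1$, and the action on them gives an exact sequence
\[1\to B_\infty\to T^\sharp\to T\to1,\]
where $B_\infty$ is the group of braids involving finitely many punctures.

\begin{theorem}[\cite{FK08,GLU22}]\label{thm:finfty}
The group $T^\sharp$ has type $F_\infty$.
\end{theorem}

\section{Rapidly growing cuffs}\label{sec:cuffs}

In this section we prove Theorem~\ref{thm:countable}. As in \cite{Mat05,Nin23}, the plan is to make an exhaustion invariant by letting its boundary curves grow quickly. We add only one pair of pants at a time, and our estimates do not depend on the twists.

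Fix a surface $S$ of infinite type. We choose an exhaustion $\Sigma_0\subset\Sigma_1\subset\cdots$ by connected finite-type subsurfaces in which $\Sigma_{k+1}$ is obtained from $\Sigma_k$ by attaching a pair of pants $Y_k$ along one or two \emph{inner cuffs}. We allow $Y_k$ to have a puncture in place of a cuff. Its remaining cuffs are its \emph{outer cuffs}, and we require that there be at least one.

To find such an exhaustion, start with one whose complementary components have infinite type and connected boundary. A component of the region between consecutive terms has one inner boundary curve and at least one outer boundary curve. Annular components can be ignored. Any other is assembled from one pair of pants for each puncture, two for each handle, and one for each additional outer boundary curve.

Take $\Sigma_0$ large enough to be filled by simple closed curves, and choose for each $k$ a finite set $\mathcal C_k$ of simple closed curves filling $\Sigma_k$. Give $\Sigma_0$ a pants decomposition with all cuffs of length $1$. Suppose the cuff lengths in $\Sigma_k$ have been chosen. By compactness there is a bound $M_k$ for the lengths of the curves in $\mathcal C_k$, valid whenever all twists lie between zero and one full turn. We may take $M_k\ge1$ and nondecreasing in $k$. Choose the lengths of the outer cuffs of $Y_k$ so that
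\begin{itemize}
\item each exceeds $\ell(\partial\Sigma_k)+2kM_k$, and
\item if there are two, then one is more than $k$ times the other.
\end{itemize}
Theorem~\ref{thm:twists} provides twists giving a structure $X$ of the first kind. Full turns do not change its isometry type, so we may assume that all twists lie between zero and one full turn.

\begin{lemma}\label{lem:exhaustion}
If $f\colon X\to X$ is $K$-quasiconformal and $k\ge K$, then up to isotopy $f$ preserves $\Sigma_k$ and each outer cuff of $Y_k$.
\end{lemma}

\begin{proof}
Let $c$ be a simple closed geodesic not contained in $\Sigma_k$. For some $m\ge k$ it lies in $\Sigma_{m+1}$ but not in $\Sigma_m$. Either $c$ is an outer cuff of $Y_m$, or it contains an essential arc of $Y_m$ with endpoints on the inner cuffs. In the second case, an outer cuff is homotopic to a boundary component of a regular neighborhood of the union of this arc and the inner cuffs. In both cases some outer cuff of $Y_m$ has length at most $2\ell(c)+\ell(\partial\Sigma_m)$. Hence $\ell(c)>mM_m\ge kM_k$.

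By (Q1), the geodesic representatives of $f(\mathcal C_k)$ and $f^{-1}(\mathcal C_k)$ therefore lie in $\Sigma_k$. Since $\mathcal C_k$ fills, $f$ preserves $\Sigma_k$. It also preserves $\Sigma_{k+1}$, so it permutes the outer cuffs of $Y_k$. By (Q1) it cannot exchange two of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Let $f\colon X\to X$ be $K$-quasiconformal. By Lemma~\ref{lem:exhaustion}, for all large $k$ it preserves $Y_k$ and each cuff of $Y_k$. Outside a finite-type subsurface it is thus isotopic to a product of powers of Dehn twists about cuffs. It remains to show that the exponent vanishes on every sufficiently long cuff. Estimates of this kind are due to Matsuzaki \cite{Mat03}; here is a direct argument.

Let $\gamma$ be a cuff of length $\ell$ for which both adjacent pairs of pants, and all their cuffs, are preserved. Lift $\gamma$ to the imaginary axis of $\hyp$. The adjacent lifts of the two pairs of pants have limit sets $\Lambda_-\subset[-\infty,0]$ and $\Lambda_+\subset[0,\infty]$. Both are infinite and invariant under multiplication by $e^\ell$. One lift $\tilde f$ of $f$ fixes $\Lambda_-$ pointwise and multiplies $\Lambda_+$ by $e^{\tau\ell}$, where $\tau\in\Z$ is the exponent of the twist, up to sign.

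Suppose $\tau\ne0$. After replacing $f$ by $f^{-1}$ if necessary, $\tau\ge1$. Choose $b\in\Lambda_+\cap(0,\infty)$ and $-a\in\Lambda_-$ with $a<b\le e^\ell a$. Applying (Q3) to $b$ and $-e^\ell a$ gives
\[e^\ell b\le\tilde f(b)\le\eta(1)e^\ell a,\]
so $b\le\eta(1)a$. Applying (Q3) to $b$ and $-a$ now gives
\[e^\ell b\le\tilde f(b)\le\eta(\eta(1))\,a\le\eta(\eta(1))\,b.\]
Thus $\ell$ is bounded in terms of $K$. Only finitely many cuffs satisfy this bound, so $f$ is finitely supported.
\end{proof}

\section{Sparsely punctured disks}\label{sec:sparse}

We now begin the proof of Theorem~\ref{thm:main}.

\subsection{Boundary values}

\begin{definition}
A subset $P\subset\D$ is \emph{sparse} if, for every $R>0$, only finitely many pairs of distinct points of $P$ are within distance $R$ of each other.
\end{definition}

Suppose that $P$ is sparse and accumulates at every point of $S^1$, and put $X=\D\setminus P$. A quasiconformal self-map of $X$ permutes the isolated ends, so it extends quasiconformally to $\D$ and then continuously to $\overline\D$. Its boundary values are determined by the permutation it induces on $P$. We therefore have a homomorphism
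\[\partial\colon\Mod(X)\to\operatorname{Homeo}(S^1).\]

\begin{proposition}\label{prop:kernel}
For such a set $P$, the surface $X$ is of the first kind and $\ker\partial=\Mapf(X)$.
\end{proposition}

\begin{proof}
Let $\pi\colon\hyp\to X$ be the universal covering, and suppose that a compact interval $J\subset\R$ misses the limit set. Then $\pi(z)$ leaves every compact subset of $X$ as $z\to J$. The cluster set of $\pi$ along $J$ is connected and lies in $P\cup S^1$. It cannot be a single point of $P$, since Schwarz reflection would make $\pi$ constant. Hence it lies in $S^1$, and $\pi$ extends by reflection to an open map across the interior of $J$. It follows that $X$ contains every point of $\D$ near some point of $S^1$. This is a contradiction, so $X$ is of the first kind.

A finitely supported class moves finitely many punctures, so it lies in $\ker\partial$. Conversely, let $f$ be quasiconformal with $\partial f=\mathrm{id}$. By (Q2) there is $C>0$ with $d(z,fz)\le C$ for all $z$. The closed balls of radius $2C$ about the points of $P$ form a locally finite family, and are pairwise disjoint with finitely many exceptions. Choose a closed Jordan domain $\Delta\subset\D$ that contains the exceptional balls and at least two punctures, and whose boundary misses all the balls.

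Every simple closed curve in $X\setminus\operatorname{int}\Delta$ is isotopic to one missing the balls. Along such a curve, the geodesic homotopy from the identity to $f$ misses $P$. Thus $f$ fixes the isotopy class of $\partial\Delta$ and of every curve outside $\Delta$. By the Alexander method \cite{HMV19}, a homeomorphism of an infinite-type surface without boundary that fixes every isotopy class of simple closed curves is isotopic to the identity. Apply this to $X\setminus\Delta$, after isotoping $f$ to preserve $\Delta$. We conclude that $f$ is isotopic to a map supported in a neighborhood of $\Delta$.
\end{proof}

\subsection{A model surface}
A dyadic point $v\in S^1\setminus\{0,\frac12\}$ has \emph{level} $m=m(v)\ge2$ if its reduced denominator is $2^m$. Set
\[p_v=v+i\,8^{-m(v)},\]
and let $P_0$ be the set of all these points. If $v\ne v'$ and $m(v)\ge m(v')$, then $|v-v'|\ge2^{-m(v)}$. By \eqref{eq:dist} there is a constant $C_0$ with
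\begin{equation}\label{eq:sep0}
d(p_v,p_{v'})\ge\max\{m(v),m(v')\}-C_0\qquad(v\ne v').
\end{equation}
Hence $P_0$ is sparse.

The \emph{lens} over a standard interval $I$ is the closed region between $I$ and the circular arc that meets the endpoints of $I$ at angle $\pi/4$. Let $v$ be the midpoint of $I$. Removing the lenses over the two halves of $I$ from the lens over $I$ leaves a triangle $\Delta_v$, whose only puncture is $p_v$. There is also an unpunctured strip between the two largest lenses, which we regard as a thickened common side.

These triangles are arranged along a trivalent tree. They identify $\D\setminus P_0$ with the interior of the surface of Section~\ref{ssec:thompson}, and $B_\infty$ with $\Mapf(\D\setminus P_0)$. An element of $T^\sharp$ lying over $g\in T$ sends $p_v$ to $p_{gv}$ for all but finitely many $v$. In particular $T^\sharp$ embeds in $\Map(\D\setminus P_0)$, and we view it as a subgroup.

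Given $g\in T$, choose a partition into standard intervals that $g$ maps affinely onto standard intervals. On the lens over each of them, extend $g$ by the similarity $z\mapsto2^az+b$. The regions complementary to these lenses in the source and the target are Jordan domains with smooth sides and right angles. Each contains two fewer punctures than there are intervals. We can therefore extend further to a homeomorphism $\bar g$ of $\overline\D$ that is bi-Lipschitz for the Euclidean metric and matches the punctures of the two complementary regions.

\begin{lemma}\label{lem:lift}
There are $R>0$ and a quasiconformal map $\Pi$ of $\D$, supported in the $R$-neighborhood of $P_0$, such that $\hat g=\Pi\circ\bar g$ preserves $P_0$ and represents an element of $T^\sharp$ lying over $g$.
\end{lemma}

\begin{proof}
Suppose $p_v$ lies in a lens on which $\bar g$ has scale factor $2^a$. Then
\[\bar g(p_v)=gv+i\,2^a8^{-m(v)},\qquad p_{gv}=gv+i\,8^a8^{-m(v)}.\]
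These points are joined by a vertical segment in $\Delta_{gv}$ of bounded hyperbolic length. Let $\Pi$ slide the first point to the second inside a disk neighborhood of this segment. Since $P_0$ is sparse, the disks can be chosen pairwise disjoint and free of other punctures, with all but finitely many of the slides similar to one of finitely many smooth models. Then $\Pi$ is quasiconformal and is supported within bounded distance of $P_0$.

Shrinking each disk into the corresponding triangle does not change the isotopy class of $\hat g$. After this change, $\hat g$ sends $\Delta_v$ to $\Delta_{gv}$ for all but finitely many $v$.
\end{proof}

For the rest of the paper, fix a finite symmetric generating set $\mathcal G$ of $T$ and maps $\bar g,\hat g$ for $g\in\mathcal G$. Fix $R$ so that Lemma~\ref{lem:lift} holds for all of them, and fix $a_0\ge1$ so that all their slopes $2^a$ satisfy $|a|\le a_0$.

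\section{Stretching along orbits}\label{sec:stretch}

In this section we construct a homeomorphism $\Phi$ of $\overline\D$ and show that $T^\sharp$ acts quasiconformally on $\D\setminus\Phi(P_0)$. The map $\Phi$ is an infinite composition of radial stretches. Each stretch is conformal near all rational boundary points. This leaves room for the later ones, so that their dilatations do not multiply.

\subsection{The basic stretch}
For $\ell>0$, define $\alpha_\ell\colon[0,\ell]\times[0,\pi]\to[0,2\ell]\times[0,\pi]$ by
\[\alpha_\ell(s,\theta)=\bigl(2s,\ \theta+u(s,\theta)-u(s,\pi-\theta)\bigr),\]
where
\[u(s,\theta)=\max\Bigl\{0,\ \min\Bigl\{\theta,\ \frac{\min\{1,s,\ell-s\}-\theta}{2}\Bigr\}\Bigr\}.\]
This is a piecewise affine homeomorphism, equal to $(s,\theta)\mapsto(2s,\theta)$ on the boundary. Its second coordinate has $\theta$-derivative in $\{\frac12,1,2\}$ and $s$-derivative in $[-\frac12,\frac12]$. It is therefore $K_0$-quasiconformal for an absolute constant $K_0$. Near each point of the horizontal sides other than the corners, it is a similarity of ratio $2$.

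On the rectangle $[0,\ln2]\times[0,\pi]$, set $\beta_0=\mathrm{id}$ and $\beta_{j+1}=\alpha_{2^j\ln2}\circ\beta_j$. Then
\begin{equation}\label{eq:beta}
\beta_{j'}\circ\beta_j^{-1}\text{ is $K_0^{|j-j'|}$-quasiconformal.}
\end{equation}
Let $Q_j$ be the union of the closed polygonal pieces on which $\beta_j$ is not conformal. It meets the horizontal sides only at corners.

Put $r_k=\sqrt2\cdot2^{-k}$ for $k\in\Z$. We call the half-annulus
\[A_k=\{z:\Im z\ge0,\ r_{k+1}\le|z|\le r_k\}\]
a \emph{cell}, and identify it with $[0,\ln2]\times[0,\pi]$ by $z=r_ke^{-s+i\theta}$. Given a finitely supported function $j\colon\Z\to\{0,\dots,n\}$, let
\[\rho_k=r_k\,2^{-\sum_{i<k}(2^{j(i)}-1)},\qquad\text{so that}\qquad\rho_{k+1}=2^{-2^{j(k)}}\rho_k.\]
The \emph{stretch with exponents $j$} is the homeomorphism $\varphi$ of the closed upper half-plane given on $A_k$ by
\[r_ke^{-s+i\theta}\longmapsto\rho_ke^{-s'+i\theta'},\qquad(s',\theta')=\beta_{j(k)}(s,\theta).\]
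It is the identity near infinity and linear near $0$. Set $E(z)=\log(|z|/|\varphi(z)|)$. This is a nonnegative, nonincreasing function of $|z|$.

\begin{lemma}\label{lem:basic}
With multiplicative errors depending only on $n$,
\[\Im\varphi(z)\asymp2^{-E(z)}\Im z,\qquad|\varphi(z)-\varphi(z')|\asymp2^{-\min\{E(z),E(z')\}}|z-z'|.\]
\end{lemma}

\begin{proof}
Up to rescaling the source and target, the restriction of $\varphi$ to two adjacent cells is one of finitely many bi-Lipschitz maps preserving the real line. This proves the first estimate, and proves the second when $z$ and $z'$ lie in two adjacent cells. Otherwise we may assume $|z'|\le|z|/2$. Then also $|\varphi(z')|\le|\varphi(z)|/2$, and both sides are comparable to $|\varphi(z)|$.
\end{proof}

\subsection{One stage}
For $\omega,\omega'\in S^1$, let $\delta(\omega,\omega')$ be the least $\mathcal G$-length of an element of $T$ taking $\omega$ to $\omega'$, or $\infty$ if there is none. Fix a sequence $(\omega_n)_{n\ge1}$ of non-dyadic rational points of $S^1$ in which each such point occurs infinitely often. The set
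\[\Omega_n=\{\omega:\delta(\omega_n,\omega)\le n\}\]
is finite and consists of non-dyadic rationals.

Stage $n$ depends on a large integer $t_n\ge3$. For $\omega\in\Omega_n$, let $U_n(\omega)$ be the closed half-disk of radius $r_{t_n}$ about $\omega$. We take $t_n$ large enough that these half-disks are disjoint, and call their union $U_n$. Define
\begin{equation}\label{eq:j}
j_n(\omega,k)=\max\bigl\{0,\ \min\{n-\delta(\omega_n,\omega),\ k-2t_n,\ 3t_n-k\}\bigr\}.
\end{equation}
On $U_n(\omega)$, let $\varphi_n$ be the stretch with exponents $j_n(\omega,\cdot)$, translated so as to be centered at $\omega$. Let $E_n$ be the corresponding function $E$. Outside $U_n$, set $\varphi_n=\mathrm{id}$ and $E_n=0$. From \eqref{eq:j} we obtain
\begin{equation}\label{eq:Eupper}
E_n\le2^{n-\delta(\omega_n,\omega)}\,t_n\quad\text{on }U_n(\omega).
\end{equation}
Within distance $r_{3t_n}$ of $\omega_n$, the function $E_n$ is constant and satisfies
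\begin{equation}\label{eq:Elower}
E_n\ge(2^n-1)(t_n-2n).
\end{equation}

\begin{lemma}\label{lem:stage}
Let $z,z'$ have imaginary parts in $(0,1]$. Put $e=\min\{E_n(z),E_n(z')\}$ if they lie in the same half-disk $U_n(\omega)$, and $e=0$ otherwise. Then, with errors depending on $n$ but not on $t_n$,
\begin{align*}
d(o,\varphi_nz)&=d(o,z)+E_n(z)+O(1),\\
d(\varphi_nz,\varphi_nz')&=d(z,z')+E_n(z)+E_n(z')-2e+O(1).
\end{align*}
\end{lemma}

\begin{proof}
The first formula follows from Lemma~\ref{lem:basic} and \eqref{eq:dist}.

The map $\varphi_n$ is supported in the half-disks of radius $r_{2t_n}\le r_{t_n}/8$ about the points of $\Omega_n$. Together with Lemma~\ref{lem:basic}, this gives $|\varphi_nz-\varphi_nz'|\asymp2^{-e}|z-z'|$ in all cases. Put $\sigma(z,z')=|z-z'|+\Im z+\Im z'$. Dropping either imaginary part changes $\sigma$ by a factor of at most $2$. Hence
\[\sigma(\varphi_nz,\varphi_nz')\asymp2^{-e}\sigma(z,z')\]
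whenever $E_n(z)=e$ or $E_n(z')=e$. In the remaining case, $z$ and $z'$ are within $r_{2t_n}$ of different points of $\Omega_n$, and both sides are comparable to $|z-z'|$. The second formula now follows from \eqref{eq:dist}.
\end{proof}

Write $Q_j(\omega,k)$ for the copy of $Q_j$ in the translated cell $\omega+A_k$, and set
\[N_n=\bigcup_{\omega\in\Omega_n}\ \bigcup_{k\ge t_n}Q_{j_n(\omega,k)}(\omega,k),\qquad
N_n^+=\bigcup_{\omega\in\Omega_n}\ \bigcup_{k\ge t_n}\ \bigcup_{j\le n}Q_j(\omega,k).\]
Since $Q_0$ is empty, $N_n$ is a compact subset of $U_n$. The map $\varphi_n$ is conformal off $N_n$. Moreover, $N_n$ meets $S^1$ only in points $\omega\pm r_k$, which are irrational. The next lemma is where we use the particular heights $8^{-m}$ of the punctures.

\begin{lemma}\label{lem:avoid}
If $t_n$ is large enough, then every point of $N_n^+\cap\D$ is at distance greater than $R$ from $P_0$.
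\end{lemma}

\begin{proof}
All constants in this proof are independent of $t_n$. Each $Q_j$ is a finite union of polygons meeting the horizontal sides only at corners. Hence every $z\in N_n^+$ is within $c_1\Im z$ of some point $\omega\pm r_k$ with $\omega\in\Omega_n$ and $k\ge t_n$.

Suppose that $d(z,p_v)\le R$, and put $m=m(v)$ and $x=|v-\omega|$. By \eqref{eq:dist},
\[8^{-m}\asymp\Im z\le r_{t_n}\qquad\text{and}\qquad|x-r_k|\le c_2\,8^{-m}.\]
In particular, $m$ is large when $t_n$ is large.

We now use Liouville's argument. Let $q$ be a common denominator for $\Omega_n$. Since $\omega$ is not dyadic, $x$ is a nonzero rational with denominator dividing $q2^m$. Thus $x\ge2^{-m}/q$. For large $m$ this gives $r_k\ge2^{-m}/(2q)$, and hence $2^k\le4q2^m$. The rational number $x^2-r_k^2=x^2-2\cdot4^{-k}$ is nonzero, and its denominator divides $q^24^{\max\{m,k\}}$. Therefore
\[\frac{4^{-m}}{16q^4}\le|x^2-r_k^2|\le2|x-r_k|\le2c_2\,8^{-m},\]
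which is false for large $m$.
\end{proof}

\subsection{The limit}\label{ssec:limit}
We choose the integers $t_n$ inductively, and put $\Phi_n=\Phi_{n-1}\circ\varphi_n$. Start with $\Phi_0=\mathrm{id}$, $t_0=3$ and $\varepsilon_1=1$.

Suppose that $\Phi_{n-1}$ and $\varepsilon_n>0$ are given. The map $\Phi_{n-1}$ fixes $o$ and is bi-Lipschitz for the Euclidean metric of $\overline\D$. It therefore changes hyperbolic distances by a bounded additive amount. By Lemma~\ref{lem:stage} there is a constant $C_n$, \emph{independent of $t_n$}, such that all $p,p'\in P_0$ satisfy
\begin{align}
|d(o,\Phi_np)-d(o,p)-E_n(p)|&\le C_n,\label{eq:depth}\\
|d(\Phi_np,\Phi_np')-d(p,p')-(E_n(p)+E_n(p')-2e)|&\le C_n.\label{eq:pair}
\end{align}
Here $e$ is as in that lemma, so $E_n(p)+E_n(p')-2e\ge0$. Choose $t_n$ so large that the following hold.
\begin{enumerate}
\item[(C1)] The half-disks $U_n(\omega)$ are disjoint from each other and from $N_1\cup\dots\cup N_{n-1}$. For every $g\in\mathcal G$, each half-disk lies in one source lens and in one target lens of $\bar g$.
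\item[(C2)] The conclusion of Lemma~\ref{lem:avoid} holds.
\item[(C3)] $t_n\ge\max\{a_0,\ 10C_n,\ n^2,\ nt_{n-1}\}$.
\item[(C4)] On each interval $U_n(\omega)\cap S^1$, the derivative of $\Phi_{n-1}$ varies by a factor of at most $2$.
\item[(C5)] The maps $\Phi_n$ and $\Phi_n^{-1}$ are uniformly within $\varepsilon_n$ of $\Phi_{n-1}$ and $\Phi_{n-1}^{-1}$, respectively, in the flat metric.
\end{enumerate}
Condition (C1) can be met because the points of $\Omega_n$ are rational and not dyadic. Condition (C4) can be met because $\Phi_{n-1}$ is conformal near $\Omega_n$, as we check in a moment, and hence analytic there by reflection. Finally, choose $\varepsilon_{n+1}\le\varepsilon_n/2$ smaller than $\frac1{20}$ of the least distance between the $\Phi_n$-images of distinct points of
\[V_n=\{\omega_n\}\cup\{\omega_n\pm r_k:t_n\le k\le3t_n\}.\]

The Beltrami coefficient of $\Phi_n$ equals that of $\varphi_i$ on $N_i$ for $i\le n$, and vanishes elsewhere. This follows by induction. Indeed, $\varphi_n$ is the identity off $U_n$, and it preserves $U_n$, where $\Phi_{n-1}$ is conformal by (C1).

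By (C5), the maps $\Phi_n$ and their inverses converge uniformly. Thus $\Phi=\lim\Phi_n$ is a homeomorphism of $\overline\D$, and
\begin{equation}\label{eq:stable}
\Phi(z)=\Phi_n(z)\quad\text{if }z\notin\textstyle\bigcup_{i>n}U_i.
\end{equation}
A compact subset of $\D$ meets only finitely many $U_i$. Hence $\Phi$ is locally quasiconformal in $\D$. Its Beltrami coefficient is that of $\varphi_n$ on $N_n$, and is zero off the disjoint union $N=\bigcup_nN_n$. We define
\[P=\Phi(P_0),\qquad X=\D\setminus P.\]

\begin{lemma}\label{lem:sep}
For $v\ne v'$ we have $d(\Phi p_v,\Phi p_{v'})\ge\frac12\max\{m(v),m(v')\}-C_0$. Consequently $P$ is sparse, and Proposition~\ref{prop:kernel} applies to $X$.
\end{lemma}

\begin{proof}
Let $m$ be the larger of the two levels. If neither point lies in any $U_n$, then $\Phi$ fixes both and \eqref{eq:sep0} applies. Otherwise let $n$ be the last index for which $U_n$ contains one of them. Then $8^{-m}\le r_{t_n}$, so $m\ge(t_n-1)/3$. By (C3), $C_n\le m/2$. The estimate follows from \eqref{eq:sep0}, \eqref{eq:pair} and \eqref{eq:stable}.

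The set $P$ accumulates at every point of $S^1$ because $P_0$ does and $\Phi$ is a homeomorphism of $\overline\D$.
\end{proof}

\subsection{The action of $T^\sharp$}

\begin{proposition}\label{prop:acts}
We have $\Phi T^\sharp\Phi^{-1}\le\Mod(X)$.
\end{proposition}

\begin{proof}
The group $T^\sharp$ is generated by $B_\infty$ and the classes of the maps $\hat g$ with $g\in\mathcal G$. Also $\Phi B_\infty\Phi^{-1}=\Mapf(X)\le\Mod(X)$. It therefore suffices to bound almost everywhere the dilatation of the locally quasiconformal map $\Phi\hat g\Phi^{-1}$, for $g\in\mathcal G$.

Let $z\in\D$ and $w=\hat g(z)$. If neither point lies in $N$, then the dilatation at $\Phi(z)$ is that of $\hat g$ at $z$.

Suppose $z\in N_n$. Then $z\in Q_j(\omega,k)$ with $j=j_n(\omega,k)\ge1$, so $\delta(\omega_n,\omega)\le n-1$ and $k>2t_n$. Let $2^a$ be the slope of $g$ at $\omega$. We have $g\omega\in\Omega_n$ and $k-a\ge t_n$. By (C1), $\bar g$ restricts to a similarity
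\begin{equation}\label{eq:cells}
\omega+A_k\longrightarrow g\omega+A_{k-a}
\end{equation}
between two cells in $U_n$. This similarity is the identity in the coordinates $(s,\theta)$. In particular $\bar g(z)\in N_n^+$, so $\hat g=\bar g$ near $z$ by (C2) and Lemma~\ref{lem:lift}.

Suppose instead that $w\in N_n$. Then $\hat g^{-1}=\bar g^{-1}$ near $w$ by (C2), and the same reasoning applies to $\bar g^{-1}$. So in either case $z$ and $w$ both lie in $U_n$, and $\hat g$ agrees near $z$ with a similarity of the form \eqref{eq:cells}.

It follows that only one index $n$ can occur. Indeed, if $z\in N_n$ and $w\in N_{n'}$, then $N_n$ meets $U_{n'}$ and $N_{n'}$ meets $U_n$, so $n=n'$ by (C1). Thus $\Phi$ and $\varphi_n$ have the same Beltrami coefficient at both $z$ and $w$. The dilatation at $\Phi(z)$ is then that of $\beta_{j'}\circ\beta_j^{-1}$ at the corresponding point, where $j=j_n(\omega,k)$ and $j'=j_n(g\omega,k-a)$.

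Passing from $(\omega,k)$ to $(g\omega,k-a)$ changes each term in \eqref{eq:j} by at most $a_0$. Hence $|j-j'|\le a_0$, and \eqref{eq:beta} bounds the dilatation by $K_0^{a_0}$.
\end{proof}

\section{Rigidity of the stretched surface}\label{sec:rigidity}

We now show that $X$ has no other quasiconformal mapping classes. Fix a quasiconformal map $f\colon X\to X$, extended to $\overline\D$, and put
\[h=\Phi^{-1}\circ f\circ\Phi.\]
This is a homeomorphism of $\overline\D$ that permutes $P_0$. Our goal is to prove that $h|_{S^1}\in T$. Asymptotic notation in this section refers to $n\to\infty$.

\subsection{Detecting the stretch}
The point $\omega_n$ is marked by two punctures whose distance from $o$ is much larger than their distance from each other.

\begin{lemma}\label{lem:markers}
The following hold for all large $n$.
\begin{enumerate}
\item If $m(w)\le Bt_n$ for a fixed constant $B$, then
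\[d(o,\Phi p_w)=E_n(p_w)+O(t_n).\]
The implied constant, and how large $n$ must be, depend only on $B$.
\item There are distinct $v_n,v_n'$ of level $3t_n+3$ such that $p_{v_n}$ and $p_{v_n'}$ are within flat distance $r_{3t_n}$ of $\omega_n$, and
\[d(o,\Phi p_{v_n})=(1+o(1))\,2^nt_n,\qquad d(\Phi p_{v_n},\Phi p_{v_n'})=O(t_n).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point $p_w$ has height at least $8^{-Bt_n}$. Since $t_i\ge nt_n$ for $i>n$, it lies in no $U_i$ with $i>n$ once $n$ is large. So \eqref{eq:stable} applies to it. Now use \eqref{eq:depth}, together with $d(o,p_w)=3m(w)+O(1)$ and $C_n\le t_n$.

(2) Take the nearest dyadic points of level $3t_n+3$ on the two sides of $\omega_n$. They are within $2^{-3t_n-2}$ of $\omega_n$, so the two punctures are within $r_{3t_n}$ of it. The first estimate follows from (1), \eqref{eq:Eupper}, \eqref{eq:Elower} and $t_n\ge n^2$. The function $E_n$ takes the same value at both punctures. Hence \eqref{eq:pair} and \eqref{eq:stable} bound the second distance by $d(p_{v_n},p_{v_n'})+C_n=O(t_n)$.
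\end{proof}

\begin{proposition}\label{prop:finite}
There is a finite set $F\subset T$ such that $h(x)\in\{gx:g\in F\}$ for every $x\in S^1$.
\end{proposition}

\begin{proof}
Let $K$ be the dilatation of $f$, and write $h(p_{v_n})=p_{w_n}$. By (Q2) and Lemma~\ref{lem:markers}(2), the puncture $\Phi p_{w_n}=f(\Phi p_{v_n})$ is within $O(t_n)$ of another puncture, namely $f(\Phi p_{v_n'})$. Lemma~\ref{lem:sep} then gives $m(w_n)=O(t_n)$. We may therefore apply Lemma~\ref{lem:markers}(1) to $w_n$. Using (Q2) for $f^{-1}$, we find
\[E_n(p_{w_n})=d\bigl(o,f(\Phi p_{v_n})\bigr)+O(t_n)\ge\frac{2^nt_n}{2K}\]
for all large $n$. In particular $p_{w_n}\in U_n(\omega_n')$ for some $\omega_n'\in\Omega_n$, and \eqref{eq:Eupper} gives
\[\delta(\omega_n,\omega_n')\le\log(2K).\]

Let $F$ be the set of elements of $T$ of length at most $\log(2K)$. Fix a non-dyadic rational $\omega$, and let $n\to\infty$ through indices with $\omega_n=\omega$. Then $p_{v_n}\to\omega$, while $h(p_{v_n})$ is within $r_{t_n}$ of the finite set $F\omega$. By continuity, $h(\omega)\in F\omega$. The set of $x\in S^1$ with $h(x)\in Fx$ is closed, and we have just shown that it is dense.
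\end{proof}

\subsection{Breakpoints}
Proposition~\ref{prop:finite} still allows $h$ to switch from one element of $T$ to another at a non-dyadic point where the two agree. Quasisymmetry excludes this.

\begin{proposition}\label{prop:inT}
The restriction of $h$ to $S^1$ belongs to $T$.
\end{proposition}

\begin{proof}
Let $Z$ consist of $0$, the breakpoints of the elements of $F$, and the isolated points of the sets $\{x:gx=g'x\}$ for $g,g'\in F$. This is a finite set of rational points. On a component $J$ of $S^1\setminus Z$, any two elements of $F$ agree everywhere or nowhere. The finitely many sets $\{x\in J:hx=gx\}$ with $g\in F$ are thus pairwise equal or disjoint. They are closed in $J$ and cover it. Since $J$ is connected, $h$ agrees on $J$ with a single element of $F$.

It remains to show that $h$ is affine near each non-dyadic point $\omega\in Z$. Let $g\in F$ agree with $h$ just to the left of $\omega$. Every element of $T$ is affine near $\omega$. So there is $a\in\Z$ such that $h_1=g^{-1}h$ satisfies
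\[h_1(\omega-x)=\omega-x,\qquad h_1(\omega+x)=\omega+2^ax\]
for small $x\ge0$. The map $\Phi h_1\Phi^{-1}$ is quasisymmetric, by Proposition~\ref{prop:acts} and (Q2). We must show that $a=0$.

Take $n$ large with $\omega_n=\omega$, and let $k=\lfloor5t_n/2\rfloor$. Since $t_n\ge n^2$, we have $j_n(\omega,i)=n$ whenever $|i-k|\le|a|$. Consider the arcs
\[I_-=[\omega-r_k,\omega],\qquad I_+=[\omega,\omega+r_k],\qquad h_1(I_+)=[\omega,\omega+r_{k-a}].\]
Their images under $\varphi_n$ have lengths in the ratio $1:1:2^{a2^n}$. By (C4), applying $\Phi_{n-1}$ changes each ratio by a factor of at most $2$. The endpoints of the arcs lie in $V_n$, and $\Phi$ is within $2\varepsilon_{n+1}$ of $\Phi_n$. Passing from $\Phi_n$ to $\Phi$ therefore changes each length by at most one fifth.

Consequently, the adjacent arcs $\Phi(I_+)$ and $\Phi(I_-)$ have length ratio in $[\frac13,3]$. Their images under $\Phi h_1\Phi^{-1}$ have length ratio within a factor $3$ of $2^{a2^n}$. As $n$ is arbitrarily large, quasisymmetry forces $a=0$.
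\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=\D\setminus P$ be the surface of Section~\ref{ssec:limit}. It is of the first kind by Lemma~\ref{lem:sep} and Proposition~\ref{prop:kernel}. By Proposition~\ref{prop:acts}, $\Mod(X)$ contains $\Phi T^\sharp\Phi^{-1}$.

Let $f\in\Mod(X)$. By Proposition~\ref{prop:inT}, $\partial f=\Phi g\Phi^{-1}$ for some $g\in T$. Choose $\tau\in T^\sharp$ lying over $g$. Then $(\Phi\tau\Phi^{-1})^{-1}f$ lies in $\ker\partial$, which equals $\Phi B_\infty\Phi^{-1}$ by Proposition~\ref{prop:kernel}. Hence $\Mod(X)=\Phi T^\sharp\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
The surface $X$ has infinite type, so $\T(X)$ is infinite-dimensional. Combine Theorems~\ref{thm:main}, \ref{thm:markovic} and \ref{thm:finfty}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
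Identify $\Mod(X)$ with $T^\sharp$ by means of $\Phi$. Let $f$ be an asymptotically conformal self-map of $X$, lying over $g\in T$. Its extension to $\D$ is also asymptotically conformal. For any $\epsilon>0$, the measurable Riemann mapping theorem lets us write $f=f_1\circ f_2$, where $f_1$ is a $(1+\epsilon)$-quasiconformal self-map of $\D$ and $f_2$ is conformal near $S^1$. The map $f_2$ changes $d(o,\cdot)$ by a bounded amount. Applying (Q2) to $f_1^{\pm1}$ and letting $\epsilon\to0$, we get
\[d(o,fz)/d(o,z)\to1\qquad\text{as }z\to S^1.\]

Suppose $g\ne1$. Choose a non-dyadic rational $\omega$ with $g\omega\ne\omega$, and let $n\to\infty$ through indices with $\omega_n=\omega$. For large $n$ we have $f(\Phi p_{v_n})=\Phi p_{gv_n}$. The point $gv_n$ has level $O(t_n)$, and $p_{gv_n}$ lies outside $U_n(\omega)$. Lemma~\ref{lem:markers} and \eqref{eq:Eupper} give
\[d(o,\Phi p_{v_n})=(1+o(1))\,2^nt_n,\qquad d\bigl(o,f(\Phi p_{v_n})\bigr)\le(1+o(1))\,2^{n-1}t_n,\]
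a contradiction. Hence $\Mod_0(X)\le B_\infty$.

By Section~\ref{ssec:AT}, the kernel of the action on $\AT(X)$ contains $B_\infty$ and is contained in $\Mod_0(X)$. The three groups therefore coincide, and the asymptotic modular group is $T^\sharp/B_\infty\cong T$.
\end{proof}

\end{document}
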